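\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,etoolbox}
\usepackage{hyperref}
\patchcmd{\thebibliography}{\section*{\refname}}{}{}{}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Statement}[Theorem]{Statement}
\DeclareMathOperator{\re}{Re}
\newcommand{\be}{\mathbf{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Part}[1]{\medskip\noindent\underline{\textbf{#1}}\par\nopagebreak\medskip}

\title{On Yeung's counterexample for alternant cycles:\\ a short proof by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yeung showed that a step in Ilyashenko's proof of Dulac's theorem fails: the
coefficients of rank one are not closed under an operation used to order the
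asymptotic series. We give a short proof. In an element of rank one, the
coefficient of an exponential has no singularities near infinity, whereas in
the counterexample it does. We also exhibit a single polycycle in which the
failure occurs, and we prove directly that limit cycles do not accumulate on
any simple alternant polycycle.
\end{abstract}

\section{Introduction}

Dulac's theorem says that a polynomial vector field in the plane has finitely
many limit cycles. By compactification and desingularization it reduces to a
question about polycycles whose equilibria are hyperbolic or semihyperbolic.
One has to show that the return map is either the identity or free of fixed
points near the polycycle.

Dulac's own argument \cite{Dulac} was incomplete. Ilyashenko settled the
hyperbolic case \cite{IlMemoir}, and proofs of the general case were published
by \'Ecalle \cite{Ecalle} and Ilyashenko \cite{Il}. In 2024 Yeung
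\cite{Yeung} (see also \cite{Revisited}) found a counterexample to a step of
\cite{Il}. That counterexample is the subject of this article.

\subsection{The main difficulty}

Near a polycycle with semihyperbolic equilibria the return map contains terms
of several levels of flatness. Its asymptotic series in \cite{Il} has
coefficients which themselves have such series, and the depth of this nesting
is called the rank. To find a leading term, \cite{Il} uses an induction which
replaces two coefficients $a_1,a_2$ and an exponent $\be$ by
\begin{equation}\label{EqW}
W(a_1,a_2,\be)=a_1'a_2-a_1a_2'+\be'a_1a_2 .
\end{equation}
It is claimed in \cite[p.~198]{Il} that this does not raise the rank (we quote
the formula as corrected in \cite{Yeung}). Yeung showed that the claim fails in
rank one. He also singled out a class of polycycles for which rank zero
suffices and the argument survives.

\subsection{State of the proofs}

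\subsubsection{Yeung's argument}

The proof in \cite{Yeung} counts terms on the real axis. Lower bounds for the
summands of an element of rank one determine the level at which $W$ would have
to lie. A normal form orders the finite sums at that level. Finally, the double
series for the example and for its derivatives are written out, to see that
infinitely many terms would be needed where only finitely many are allowed.

\subsubsection{The argument given here}

We look at a single coefficient of $W$ and continue it analytically. One use of
the Phragm\'en--Lindel\"of principle shows that, if $W$ had rank one, this
coefficient would have no singularities near infinity. In Yeung's example the
zeros of $1+e^{-t}$ produce such singularities. No lower bounds, normal forms or
ordering of sums are needed, and only the first term of the example is computed.

This covers the classes for which \cite{Yeung} gives a proof. A remark there
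extends the conclusion, without details, to the larger class of the monograph.
We supply these details separately at the end of Section~\ref{SectCounter}. For
that supplement we do use Yeung's counting, together with facts quoted from
\cite{Il}.

\subsubsection{Related work}

The setting and the pair $k_1,k_2$ below are Yeung's. Lemma~\ref{LemWatson} is a
form of Watson's uniqueness theorem \cite{Watson}; similar arguments give the
uniqueness of expansions in \cite{Il,Speissegger}. Non-accumulation for the
polycycles considered here is known. It follows from work of Moussu and Roche
\cite{MR}, from the o-minimality of $\mathbb R_{\mathrm{an},\exp}$ \cite{DMM},
and from \cite{Levels}. Our proof of it uses none of these, and is an elementary
instance of the calculus of grid-based transseries \cite{Ecalle,vdH}. A uniform
bound for the number of limit cycles in each degree has recently been announced
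in \cite{OpenAI}; we do not use it.

\section{Goals}

An equilibrium has \emph{order} $k\geq1$ if, up to reversal of time, it is real
analytically orbitally equivalent to
\[\dot x=x^{k+1},\qquad \dot y=-y.\]
Following \cite{Yeung}, a polycycle is \emph{simple alternant} if all its
equilibria are of this kind and they are entered alternately along a hyperbolic
and along a center separatrix.

We write $t=e^{\zeta}$, where $\zeta$ is the logarithmic chart. \emph{A prime
always means $d/d\zeta=t\,d/dt$.} The coefficients $K_{1,p}$ of rank $p$, the
exponents $E^1$ and the classes $FC^{1,p}$ are defined in
Section~\ref{SectClasses}. Put
\[h(t)=t-\ln(1+e^{-t}),\qquad \kappa(t)=\ln\frac{h(t)}{t}.\]
Then $\zeta+\kappa$ is the return map of two equilibria of order one whose
center separatrices are joined by $z\mapsto z+z^2$.

\begin{Statement}\label{StCounter}
The functions $k_1=\kappa(t^{1/2})$ and $k_2=\kappa(t^{1/3})$ belong to
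$K_{1,1}$, but $W(k_1,k_2,\be)\notin K_{1,1}$ for every $\be\in E^1$. In
particular $k_2'k_1-k_1'k_2\notin K_{1,1}$.
\end{Statement}

The next statement shows that polycycles force one to use rank one, and that
the failure can occur between two coefficients of the same return map.

\begin{Statement}\label{StPolycycle}
There is a simple alternant polycycle whose return map in the logarithmic chart
is
\[\zeta+a_1e^{-t}+a_2e^{-3t/2}+O(e^{-2t}),\qquad a_1,a_2\in K_{1,1},\]
and which has the following properties.
\begin{enumerate}
\item The return map is not the sum of an affine function of $\zeta$, an element
of $K_{1,0}$ and finitely many terms $\psi_q(t^{\alpha_q})$ with
$\psi_q\in FC^{1,0}$, $\alpha_q>0$.
\item $W(a_1,a_2,\be)\notin K_{1,1}$ for every $\be\in E^1$.
\end{enumerate}
\end{Statement}

The last statement contains the positive result of \cite{Yeung}, which is the
case of order one.

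\begin{Statement}\label{StPos}
The return map of a simple alternant polycycle is either the identity or has no
fixed points near the polycycle.

If all equilibria have order one, then in the logarithmic chart it equals
$\zeta+\mathrm{const}+\phi+\psi$ with $\phi\in K_{1,0}$, $\phi\to0$ and
$\psi\in FC^{1,0}$. Here $\psi$ is zero or has an exponential lower bound, and
the operation \eqref{EqW}, applied any number of times to its coefficients and
exponents, does not leave $K_{1,0}$.
\end{Statement}

Sections~\ref{SectSplit} and~\ref{SectClasses} recall the setting.
Section~\ref{SectStrategy} proves the one property of rank one that we need. The
first two statements are deduced in Section~\ref{SectCounter}, and the third is
proved in Section~\ref{SectPos}.

\section{Splitting up the return map}\label{SectSplit}

The model of order $k$ has the first integral $y\exp(-1/(kx^k))$. So in suitable
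analytic coordinates on the sections, its transit map from the hyperbolic to the
center side is $z\mapsto e^{-1/z^k}$. Consecutive equilibria are joined by real
analytic germs $f$ with $f(0)=0$ and positive derivative.

On the sections across hyperbolic separatrices we use $t=1/z=e^\zeta$. A
connection along a hyperbolic separatrix becomes $t\mapsto1/f(1/t)$. Two
equilibria of orders $k$ and $l$, joined by $f$ along their center separatrices,
give $t\mapsto(-\ln f(e^{-t^k}))^{1/l}$. Hence the return map $\Delta(t)$ is a
composition of maps of three types:
\[\text{(I)}\ \ t\mapsto at+U(1/t),\qquad
\text{(II)}\ \ t\mapsto t+V(e^{-t}),\qquad
\text{(III)}\ \ t\mapsto t^r .\]
Here $a>0$, the germs $U,V$ are real analytic at $0$, and $r$ is a positive
rational number. Type (III) does not occur if all orders are one. In the
logarithmic chart the return map is $\ln\Delta$.

Conversely, gluing the models along flow boxes realizes any orders and any
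connecting germs on a real analytic surface \cite[\S0.3\,C]{Il}. So every
composition of such maps is the return map of a simple alternant polycycle. The
inverse of a map of type (II) is again of type (II): replace $f$ by $f^{-1}$.
The germ $f(z)=z+z^2$ gives the map $h$.

\section{The classes and the ordering of asymptotics}\label{SectClasses}

We regard $t$ as a point of the Riemann surface of the logarithm. A
\emph{sector of half-opening $\theta$} is a set
$\{|\arg t|\leq\theta,\ |t|\geq R\}$ with some large $R$. In the chart $\zeta$ it
is a half-strip, so it is simply connected. All functions are germs at
$t=+\infty$, and estimates are on the real axis unless a domain is named.

\begin{Definition}\label{DefClasses}
The class $K_{1,0}$ consists of the functions that are holomorphic on a
half-plane $\re\zeta\geq a$ and have there an asymptotic expansion
$\sum b_qt^{\mu_q}$, with real $b_q$ and $\mu_q\searrow-\infty$. The class $E^1$
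consists of those with all $\mu_q\leq1$. Thus $\be\in E^1$ satisfies
$\be=\nu(\be)t+O(|t|^\delta)$ on that half-plane, for some $\delta<1$.

A function $\psi$ belongs to $FC^{1,p}$ if:
\begin{enumerate}
\item for every $\theta<\pi/2$ it is holomorphic and of at most exponential
growth on a sector of half-opening $\theta$;
\item $\psi=O(e^{-\epsilon t})$ for some $\epsilon>0$;
\item for every $\lambda>0$ there is a finite sum $\sum\phi_je^{\be_j}$, with
$\phi_j\in K_{1,p}$ and $\be_j\in E^1$, which differs from $\psi$ by
$O(e^{-\lambda t})$.
\end{enumerate}
The class $K_{1,p+1}$ consists of the finite sums
$\phi+\sum\psi_q(t^{\alpha_q})$ with $\phi\in K_{1,0}$, $\psi_q\in FC^{1,p}$ and
$0<\alpha_q<1$.
\end{Definition}

\begin{Remark}
In \cite{Yeung} the function $\psi$ is controlled on a whole half-plane in $t$.
We ask only for sectors, so our classes contain those of \cite{Yeung} and
exclusion from them is a stronger conclusion. The functions $k_1,k_2$ belong to
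$K_{1,1}$ in either sense.
\end{Remark}

To bound a finite sum $\sum a_je^{\be_j}$ from below, \cite[\S4.10]{Il} divides
by one term and differentiates, which removes that term. The others take the
form
\[\left(\frac{a_1}{a_2}e^{\be}\right)'=\frac{W(a_1,a_2,\be)}{a_2^2}\,e^{\be},
\qquad \be=\be_1-\be_2 .\]
The induction on the number of terms then requires $W$ to have the same rank as
$a_1$ and $a_2$. This is what Statements~\ref{StCounter} and~\ref{StPolycycle}
refute.

\section{Strategy of proof: continuing a coefficient}\label{SectStrategy}

\begin{Definition}
Let $\alpha>0$. A germ is \emph{$\alpha$-slow} if it extends holomorphically to a
sector of half-opening greater than $\pi/(2\alpha)$ and is $O(\exp|t|^\beta)$
there, for some $0<\beta<\alpha$. A germ is \emph{wide} if it extends
holomorphically to a sector of every half-opening.
\end{Definition}

Both kinds of germs form algebras closed under differentiation, the first by
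Cauchy's estimate. Wide germs are also closed under $\exp$ and under
substitution of a positive power of $t$. Elements of $K_{1,0}$ are wide, and
$\alpha$-slow for every $\alpha$.

We use the following classical case of the Phragm\'en--Lindel\"of principle; see
for instance \cite[\S3.1, Corollary~1]{Il}.

\begin{Theorem}\label{ThmPL}
A bounded holomorphic function on a half-plane $\re w\geq a$ which is
$O(e^{-\lambda w})$ on the real axis for every $\lambda$ vanishes identically.
\end{Theorem}

\begin{Lemma}\label{LemWatson}
If a finite sum $\sum_\nu c_\nu e^{\nu t^\alpha}$, with real $\nu$ and
$\alpha$-slow $c_\nu$, is $O(e^{-\lambda t^\alpha})$, then $c_\nu=0$ for all
$\nu>-\lambda$.
\end{Lemma}

\begin{proof}
Let $\nu$ be the largest index with $c_\nu\neq0$, and suppose $\nu>-\lambda$.
Dividing by $e^{\nu t^\alpha}$ gives $c_\nu=O(e^{-\epsilon t^\alpha})$ for some
$\epsilon>0$. Let $c_\nu=O(\exp|t|^\beta)$ on a sector of half-opening
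$\theta>\pi/(2\alpha)$, and choose $\beta<\beta_1<\gamma<\alpha$ with
$\pi/(2\gamma)<\theta$. As a function of $w=t^\gamma$, the product
$c_\nu\exp(-t^{\beta_1})$ is holomorphic and bounded on a right half-plane. On
the real axis it is $O(\exp(-\epsilon w^{\alpha/\gamma}))$. By
Theorem~\ref{ThmPL} it vanishes, a contradiction.
\end{proof}

\begin{Proposition}\label{PropWide}
Let $F=\phi+\sum\psi_q(t^{\alpha_q})$ be a finite sum with $\phi\in K_{1,0}$,
$\psi_q\in FC^{1,0}$ and $\alpha_q>0$; for example, $F\in K_{1,1}$. Suppose that
\[F=b+c\,e^{-t^\alpha}+O(e^{-\frac32t^\alpha})\]
with $b$ and $c$ both $\alpha$-slow. Then $c$ is wide.
\end{Proposition}

\begin{proof}
The terms with $\alpha_q>\alpha$ are $O(e^{-\frac32t^\alpha})$. The terms with
$\alpha_q<\alpha$ are $\alpha$-slow, and so is $\phi$. Up to
$O(e^{-\frac32t^\alpha})$, the terms with $\alpha_q=\alpha$ form a finite sum of
\[\phi_j(t^\alpha)e^{\be_j(t^\alpha)}=w_je^{\nu_jt^\alpha},\qquad
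\nu_j=\nu(\be_j),\quad
w_j=\phi_j(t^\alpha)\exp\bigl(\be_j(t^\alpha)-\nu_jt^\alpha\bigr).\]
Each $w_j$ is both $\alpha$-slow and wide. By Lemma~\ref{LemWatson} we may
compare the coefficients of $e^{-t^\alpha}$ in the two expressions for $F$. This
gives $c=\sum_{\nu_j=-1}w_j$.
\end{proof}

\section{The counterexample}\label{SectCounter}

Let $\mathcal C_\alpha$ be the set of germs
\[u^jP(1/u,\,u^me^{-u}),\qquad u=t^\alpha,\]
where $j$ and $m\geq0$ are integers and $P$ is a real convergent power series.
Such a germ expands as $\sum_{n\geq0}\ell_ne^{-nu}$, where each $\ell_n$ is a
convergent Laurent series in $1/u$. The tail starting at index $n$, and its
derivative, are $O(u^Ce^{-nu})$ for some $C=C(n)$. The germ has polynomial growth
on a sector of any half-opening less than $\pi/(2\alpha)$. Hence it is
$\alpha_1$-slow for every $\alpha_1>\alpha$, and it lies in $K_{1,1}$ if
$\alpha<1$.

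\Part{Part 1: a criterion}

\begin{Theorem}\label{ThmMain}
Let $0<\beta<\alpha<1$. Suppose that $a_1\in\mathcal C_\alpha$ has a nonzero
coefficient of $e^{-t^\alpha}$, and that $a_2\in\mathcal C_\beta$ is not wide.
Then $W(a_1,a_2,\be)\notin K_{1,1}$ for every $\be\in E^1$.
\end{Theorem}

\begin{proof}
Substituting $a_1=\ell_0+\ell_1e^{-t^\alpha}+\cdots$ in \eqref{EqW} gives
$W=b+ce^{-t^\alpha}+O(e^{-\frac32t^\alpha})$, where $b=W(\ell_0,a_2,\be)$ and
\begin{equation}\label{EqODE}
c=(\ell_1'-\alpha t^\alpha\ell_1+\be'\ell_1)\,a_2-\ell_1a_2' .
\end{equation}
Both $b$ and $c$ are $\alpha$-slow. If $W\in K_{1,1}$, then $c$ is wide by
Proposition~\ref{PropWide}. The nonzero Laurent series $\ell_1$ has no zeros for
large $|t|$. So \eqref{EqODE}, divided by $\ell_1$, is a linear differential
equation for $a_2$ with wide coefficients. Its solutions extend to any sector on
which these coefficients are holomorphic. Thus $a_2$ is wide, a contradiction.
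\end{proof}

\Part{Part 2: Yeung's pair}

\begin{proof}[Proof of Statement~\ref{StCounter}]
The germ
\[\kappa=\ln\bigl(1-t^{-1}\ln(1+e^{-t})\bigr)=-t^{-1}e^{-t}+O(e^{-2t})\]
belongs to $\mathcal C_1$. So $k_1\in\mathcal C_{1/2}$ has
$\ell_1=-t^{-1/2}\neq0$, and $k_2\in\mathcal C_{1/3}$. If $k_2$ were wide, so
would be $\kappa$, and hence $\ln(1+e^{-t})=t-te^{\kappa}$. This is impossible,
because $1+e^{-t}$ vanishes at the odd multiples of $\pi i$. Now apply
Theorem~\ref{ThmMain}.
\end{proof}

\Part{Part 3: the failure within one polycycle}

\begin{proof}[Proof of Statement~\ref{StPolycycle}]
Put $G_n(t)=h(t^{1/n})^n$ and $h_\lambda(t)=h(\lambda t)/\lambda$. By
Section~\ref{SectSplit},
\[\Delta=(G_2^{-1}\circ h_1\circ G_2)\circ(G_3^{-1}\circ h_{3/2}\circ G_3)\]
is the return map of a simple alternant polycycle. We have
$h_\lambda=t-\lambda^{-1}e^{-\lambda t}+O(e^{-2\lambda t})$, and $G_n-t$ tends to
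zero with all its derivatives. Taylor's formula gives
\[G_n^{-1}\circ h_\lambda\circ G_n=t+tA_{n,\lambda}e^{-\lambda t}+O(e^{-2\lambda t}),
\qquad A_{n,\lambda}=-\frac{e^{\lambda(t-G_n)}}{\lambda G_n'} .\]
Composing the two maps adds a cross term $O(e^{-5t/2})$. So
$\ln\Delta=\zeta+a_1e^{-t}+a_2e^{-3t/2}+O(e^{-2t})$ with $a_1=A_{2,1}$ and
$a_2=A_{3,3/2}$. In terms of $u=t^{1/n}$,
\[A_{n,\lambda}=-\frac{\exp\bigl(\lambda(u^n-h(u)^n)\bigr)}{\lambda\,u\,h(u)^{n-1}}
\cdot\frac{1+e^{-u}}{1+2e^{-u}} .\]
For $n=2,3$ the difference $u^n-h(u)^n$ is a convergent series in $1/u$ and
$u^2e^{-u}$. Thus $A_{n,\lambda}\in\mathcal C_{1/n}\subset K_{1,1}$. The
reciprocal of $A_{n,\lambda}$ is holomorphic on $\re u>0$ and vanishes at the
points $u=\ln2+(2j+1)\pi i$. So neither $a_1$ nor $a_2$ is wide.

Both $a_1$ and the affine functions of $\zeta$ are $1$-slow.
Proposition~\ref{PropWide} with $\alpha=1$ therefore gives the first property.
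The coefficient of $e^{-u}$ in $a_1$ is $-u^{-2}(2u-1+1/u)\neq0$, so
Theorem~\ref{ThmMain} gives the second.
\end{proof}

\Part{Supplement: cochains as coefficients}

The classes $\mathscr K^{1,p}$ of the monograph are built as in
Definition~\ref{DefClasses}, but from a larger class
$\mathscr K^{1,0}\supset K_{1,0}$. Its elements may be only piecewise
holomorphic, so analytic continuation is not available. We write out Yeung's
counting argument for this case. It uses three properties of the classes of
\cite{Il} on the real axis, which we quote and do not reprove. They come from the
theory of rank zero and from the quasianalyticity theorem of
\cite[Chapter~III]{Il}. Nothing else in this article depends on them.
\begin{enumerate}
\item[(a)] $\mathscr K^{1,0}$ is an algebra, and its nonzero elements satisfy
$\ln|\phi|=O(\ln t)$.
\item[(b)] A difference $\mathbf d$ of two exponents satisfies
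$e^{\mathbf d}\in\mathscr K^{1,0}$ or $\mathbf d/\ln t\to\pm\infty$.
\item[(c)] An element of the corresponding class $FC^{1,0}$ which is smaller than
every exponential is zero.
\end{enumerate}
We show that $W=W(k_1,k_2,0)$ is not in $\mathscr K^{1,1}$, and so not in its
real part $\mathscr K^{1,1}_{\mathbb R}$.

Merge the terms of a finite sum $S=\sum\phi_je^{\be_j}$ by (b). Then (a) shows
that
\begin{equation}\label{EqSize}
S=0\quad\text{or}\quad\ln|S|=\be_j+O(\ln t)\ \text{ for some }j .
\end{equation}
With (c) it follows that $-\ln|\psi|\asymp t$ for every nonzero
$\psi\in FC^{1,0}$. Hence the nonzero summand of lowest level determines the size
of an element of $\mathscr K^{1,1}$.

Put $s=t^{1/2}$. By \eqref{EqODE} we have $W=ce^{-s}+O(e^{-3s/2})$ with
$c=\sum c_ne^{-ns^{2/3}}$, where the $c_n$ are convergent Laurent series in
$s^{-1/3}$. Infinitely many $c_n$ are nonzero, since $c$ is not wide. As
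$\ln|W|\sim-s$, membership in $\mathscr K^{1,1}$ would force the lowest level to
be $1/2$. Then $ce^{-s}=S(s)+O(e^{-3s/2})$ for a finite sum $S$. Whenever
$c_n\neq0$,
\[\ln\Bigl|S(s)-\sum_{m<n}c_me^{-s-ms^{2/3}}\Bigr|=-s-ns^{2/3}+O(\ln s).\]
By \eqref{EqSize}, some exponent of $S$ equals $-s-ns^{2/3}+O(\ln s)$. This cannot
hold for infinitely many $n$.

\section{Statement \ref{StPos}}\label{SectPos}

Below, $L$ denotes a finite real linear combination of positive rational powers
of $t$. A \emph{monomial} is a germ $t^ae^{-L}$ with $a\in\mathbb Q$. It is
\emph{flat} if $L\to+\infty$. The quotient of two distinct monomials tends to $0$
or to $\infty$.

Let $\mathcal B$ be the algebra of germs $P(t^{-1/N},\m_1,\dots,\m_n)$, where $P$
is a real convergent power series and the $\m_i$ are flat monomials. Every
$B\in\mathcal B$ has a finite limit, and $\Phi(B)\in\mathcal B$ whenever $\Phi$ is
real analytic at that limit.

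\begin{Lemma}\label{LemForm}
The return map has the form $\Delta=L+B$ with $L\to+\infty$ and
$B\in\mathcal B$.
\end{Lemma}

\begin{proof}
The identity has this form. Let $F=L+B$ have it, and write $F=ct^\rho B_1$ with
$c,\rho>0$, $B_1\in\mathcal B$ and $B_1\to1$. We apply a map of each type to $F$.

(I) The germ $1/F=c^{-1}t^{-\rho}/B_1$ lies in $\mathcal B$ and tends to $0$. So
$U(1/F)\in\mathcal B$.

(II) The germ $e^{-F}=e^{-L}e^{-B}$ lies in $\mathcal B$ and tends to $0$. So
$V(e^{-F})\in\mathcal B$.

(III) Write $B_1^r=P_0(t^{-1/N})+\sum\m_iD_i$ with $D_i\in\mathcal B$, and
multiply by $c^rt^{r\rho}$. The first term becomes a finite sum of positive powers
plus an element of $\mathcal B$. The other terms stay in $\mathcal B$, because
$t^{r\rho}\m_i$ is flat.
\end{proof}

\begin{Lemma}\label{LemLead}
A nonzero $B\in\mathcal B$ is asymptotic to a nonzero multiple of a monomial.
\end{Lemma}

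\begin{proof}
Put $\m_0=t^{-1/N}$ and write $B=\sum p_\nu\m^\nu$ with $\nu\in\mathbb N^{n+1}$.
If $\mu<\nu$ in the product order, then $\m^\nu=o(\m^\mu)$. By Dickson's lemma,
every subset of $\mathbb N^{n+1}$ has finitely many minimal elements. In
particular each monomial equals $\m^\nu$ for only finitely many $\nu$.

Delete all terms belonging to monomials whose total coefficient is zero. By
absolute convergence this does not change $B$. Let $\nu_1,\dots,\nu_d$ be the
minimal indices of the remaining terms. Assigning each remaining index to one
$\nu_j$ below it gives $B=\sum_j\m^{\nu_j}(p_{\nu_j}+o(1))$. Let $\mathfrak n$ be
the largest of the monomials $\m^{\nu_j}$. Every remaining index that represents
$\mathfrak n$ is minimal. So $B/\mathfrak n$ tends to the total coefficient of
$\mathfrak n$, which is not zero.
\end{proof}

\begin{proof}[Proof of Statement~\ref{StPos}]
We have $\Delta-t=(L-t)+B$. If $L\neq t$, this tends to $\pm\infty$. Otherwise it
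is zero or has a leading term by Lemma~\ref{LemLead}. This proves the first
assertion.

If all orders are one, step (III) does not occur. The proof of
Lemma~\ref{LemForm} then gives $L=ct$, $N=1$ and $\m_i=e^{-\lambda_it}$ with
$\lambda_i>0$. Therefore
\[\ln\Delta=\zeta+\ln c+\ln\Bigl(1+\frac{B}{ct}\Bigr)
=\zeta+\ln c+\phi_0+\sum_{\mu>0}\phi_\mu e^{-\mu t},\]
with convergence on a half-plane $\re t\geq a$. Here $\mu$ runs over the discrete
semigroup generated by the $\lambda_i$, and the $\phi_\mu$ are convergent power
series in $1/t$ without constant term. The terms with $\mu\geq\lambda$ add up to
$O(e^{-\lambda\re t})$. So the last sum is an element $\psi$ of $FC^{1,0}$, and its
first nonzero term, if there is one, gives the lower bound. Finally, the
$\phi_\mu$ and the exponents $-\mu t$ lie in the field of convergent Laurent
series in $1/t$. This field is contained in $K_{1,0}$ and closed under
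differentiation, hence under \eqref{EqW}.
\end{proof}

\end{document}
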